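# Multiple orthogonal polynomials with hypergeometric weights and Painlevé systems of type $D^{(1)}_{2r+2}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dzhamay, Filipuk and Stokes showed that the recurrence coefficients for one Gauss hypergeometric weight satisfy the discrete Painlevé-V equation, which is a translation of type $D_4^{(1)}$. We extend this theorem to multiple orthogonal polynomials for any number $r$ of such weights, subject to a balancing condition. We derive a recurrence of order $2r$ and give an explicit birational change of variables that turns it into a translation of type $D^{(1)}_{2r+2}$. In the same variables, the dependence on the continuous parameter of the weights is governed by Sasano's coupled Painlevé-VI system, and the moment determinant is its tau function.

## 1. Introduction

Recurrence coefficients of semi-classical orthogonal polynomials often satisfy Painlevé equations in non-standard coordinates. For equations of second order, Sakai's theory [Sak01, KNY17] supplies both the standard forms and a way of finding the right coordinates. In higher order there is no comparable procedure, although several standard families are known. One of them is Sasano's system of order $2r$ with symmetry $D^{(1)}_{2r+2}$ [Sas06]. It has been derived from a Drinfeld–Sokolov hierarchy [FS07] and from a Fuchsian isomonodromy problem [FISS10].

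Our starting point is the weight $(\alpha)_k(\beta)_kc^k/((\gamma)_kk!)$ on $\mathbb N=\{0,1,\dots\}$. Filipuk and Van Assche [FVA18] found a second-order recurrence for its recurrence coefficients and related them to the $\sigma$-form of Painlevé VI. Dzhamay, Filipuk and Stokes [DFS20] transformed that recurrence explicitly into d-$\mathrm P_{\mathrm V}$. Their later papers [DFS22, DFS26] treat the differential equations and refine the equivalence problem, still in second order.

In higher order, Garnier systems and their extensions arise from bi-orthogonal polynomials on the circle [Wit08] and from Hermite–Padé approximation [MT17]. For several discrete hypergeometric weights, Fernández-Irisarri and Mañas [FM23, FM24] obtained tau functions, Toda equations and Laguerre–Freud equations. We know of no earlier link between orthogonal polynomials and the Sasano systems with $r\ge2$.

Fix $r\ge1$, put $m=2r+2$, and consider the weights

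$$
w_j(k)=\frac{(\alpha_j)_k(\beta_j)_k}{(\gamma)_k\,k!}\,c^k,\qquad j=1,\dots,r,\qquad \alpha_j,\beta_j,\gamma>0,\quad 0<c<1. \tag{1.1}
$$

For $\mathbf n\in\mathbb N^r$, let $P_{\mathbf n}$ be the monic polynomial of degree $N=n_1+\dots+n_r$ with $\sum_kP_{\mathbf n}(k)k^lw_j(k)=0$ for $0\le l<n_j$. These polynomials satisfy the nearest-neighbour recurrence [VA11]

$$
xP_{\mathbf n}=P_{\mathbf n+\mathbf e_j}+B_{\mathbf n,j}P_{\mathbf n}+\sum_{i}A_{\mathbf n,i}P_{\mathbf n-\mathbf e_i}, \tag{1.2}
$$

where terms with $n_i=0$ are omitted.

We assume that the sums $\alpha_j+\beta_j$ differ by integers, and choose $d_j\in\mathbb N$ such that $\sigma_0=\alpha_j+\beta_j+d_j$ does not depend on $j$. We follow the ray $\mathbf n=(n+d_1,\dots,n+d_r)$, $n\ge0$, on which

$$
\alpha_j+\beta_j+n_j=\sigma:=\sigma_0+n\qquad\text{for all }j. \tag{1.3}
$$

Let $z_1,\dots,z_m$ be the numbers $1,\gamma,\alpha_1,\beta_1,\dots,\alpha_r,\beta_r$ in any order. We make the genericity assumption

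$$
z_k-z_l\notin\mathbb Z\quad(k\ne l),\qquad \sigma_0-\gamma\notin\mathbb Z. \tag{1.4}
$$

Let $\tau_n$ be the moment determinant $\det\big[\sum_kk^{i+l}w_j(k)\big]$, with rows $0\le i<N$ and columns $(j,l)$, $0\le l<n_j$. With $\vartheta=c\,d/dc$, we collect the recurrence coefficients of one step along the ray into two operators:

$$
\begin{aligned}
\mathcal B_n&=(\vartheta-B_{\mathbf n+\mathbf e_1+\dots+\mathbf e_{r-1},r})\cdots(\vartheta-B_{\mathbf n+\mathbf e_1,2})(\vartheta-B_{\mathbf n,1})=\vartheta^r-B_n\vartheta^{r-1}+\cdots,\\
\mathcal A_n&=\mathcal B_n\sum_jA_{\mathbf n,j}(\vartheta-B_{\mathbf n-\mathbf e_j,j})^{-1}=A_n\vartheta^{r-1}+\cdots .
\end{aligned} \tag{1.5}
$$

We will see that $\mathcal A_n$ is a differential operator, so the pair has $2r$ coefficients. For $r=1$ they are the two coefficients of the three-term recurrence.

Put

$$
D(x)=\prod_{k=1}^m(x-z_k),\qquad x'=\sigma-x,\qquad x''=\sigma+1-x,\qquad t=\begin{cases}c,&r\text{ odd},\\ 1-c,&r\text{ even}.\end{cases}
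$$

In Section 2.2 we attach to the recurrence coefficients a monic polynomial $X_n(x)$ of degree $r$ and a monic polynomial $Y_n(x)=Y_n(x')$ of degree $2r$. They satisfy

$$
t\,(x-x')(x-x'')\,Y_n(x)Y_{n+1}(x)\equiv X_n(x')X_n(x'')D(x)\pmod{X_n(x)}, \tag{1.6}
$$

$$
D(x')X_n(x)X_{n-1}(x)\equiv D(x)X_n(x')X_{n-1}(x')\pmod{Y_n(x)}. \tag{1.7}
$$

For $r=1$ this is the system of [FVA18]. In general it is an additive counterpart of Yamada's elliptic Garnier equations [Yam17].

We identify this system in four steps.

1. **Construct a $2\times2$ ladder matrix.** We regard $P_{\mathbf n}$ as a Darboux–Crum transformation [Cru55] of the hypergeometric operator.
2. **Factorize it into linear factors.** These carry the canonical coordinates.
3. **Find the differential equation of the factors.** It is Sasano's system.
4. **Identify the step in $n$ with a refactorization.** This gives the translation.

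The symmetric Lax matrices $L(x')^{-1}L(x)$ used below are due to Ormerod and Rains, who applied them to discrete Garnier systems and to Painlevé VI [OR16a, OR16b]. The factorized form is modelled on Sklyanin's open chains [Skl88]. The idea of obtaining Painlevé equations from chains of Darboux transformations goes back to [VS93].

To state the result, define the root variables

$$
a_0=\sigma+1-z_1-z_2,\qquad a_k=z_k-z_{k+1}\quad(1\le k<m),\qquad a_m=z_{m-1}+z_m-\sigma, \tag{1.8}
$$

and, for $i=1,\dots,r$, the matrices

$$
\ell_i(x)=x-S_i,\qquad S_i=\begin{pmatrix}z_{2i+1}-q_ip_i&q_i(q_ip_i+a_{2i})\\-p_i&z_{2i}+q_ip_i\end{pmatrix}. \tag{1.9}
$$

Then $(q,p)$ is a dense chart on the space $\mathcal O$ of tuples $S=(S_1,\dots,S_r)$ in which $S_i$ has eigenvalues $z_{2i},z_{2i+1}$. Sasano's Hamiltonian $H$ and the translation $\varphi:(a_0,a_m)\mapsto(a_0+1,a_m-1)$ are recalled in the Appendix. Finally, put

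$$
h_+=\lceil r/2\rceil,\qquad h_-=\lfloor r/2\rfloor,\qquad \omega=\frac{c}{c-1},\qquad \Lambda=\omega^{h_+-h_-}.
$$

**Theorem 1.** *Let $r\ge1$, and assume (1.3) and (1.4).*

*(i) The recurrence (1.6)–(1.7) is birationally equivalent to the translation $\varphi$ of type $D^{(1)}_{2r+2}$. The change of variables is*

$$
\binom{X}{\tilde X}=\ell_r(x)\cdots\ell_1(x)\binom10,\qquad W=(x-z_m)(X-\tilde X), \tag{1.10}
$$

$$
Y(x)=(-1)^r\,\frac{W(x)X(x')-W(x')X(x)}{x-x'} . \tag{1.11}
$$

*Its inverse is given by (2.13).*

*(ii) The polynomials $X_n,Y_n$ of the weights (1.1) satisfy (1.6) for $n\ge0$ and (1.7) for $n\ge1$. They are the image of a solution $S^{(n)}$ of the Sasano system on $\mathcal O$, meromorphic in $|c|<1$. Moreover, $S^{(n+1)}=\varphi(S^{(n)})$.*

*(iii) The determinant $\tau_n$ has no zeros for $0<c<1$. It is the tau function of $S^{(n)}$, in the sense that $t(t-1)\frac{d}{dt}\log\tau_n-H$ is a polynomial of degree at most one in $t$. All coefficients of $\mathcal A_n$ and $\mathcal B_n$ are polynomials over $\mathbb C(c)$ in the entries of $S^{(n)}$. In particular,*

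$$
A_n=\vartheta^2\log\tau_n,\qquad B_n=\Lambda\,(x_n-h_-\sigma)+h_+\frac{c\sigma-\gamma+N+h_-}{1-c}, \tag{1.12}
$$

*where $x_n=\sum_i(z_{2i+1}-q_ip_i)$ is the sum of the zeros of $X_n$.*

The case $r=1$ of part (i) is the main theorem of [DFS20]; see Remark 12.

## 2. The Identification Procedure

We work over the field $\mathbb F$ of functions meromorphic in $|c|<1$. Since $t(t-1)=c(c-1)$ has a simple zero at $c=0$, *it is not a square in $\mathbb F$*. We write $M^\vee$ for the adjugate of a $2\times2$ matrix, and put

$$
\partial=t(t-1)\frac d{dt}=\frac t\Lambda\,\vartheta=\pm(c-1)\vartheta,\qquad \xi=x-\frac\sigma2,\qquad \varepsilon_k=z_k-\frac\sigma2,\qquad G(b)=\begin{pmatrix}1&0\\b&1\end{pmatrix}.
$$

### 2.1. The Moment Determinant and the Second-Order Equation

Let $F(a,b)={}_2F_1(a,b;\gamma;c)$, and let $\mathcal V_n$ be the span of the functions $\vartheta^lF(\alpha_j,\beta_j)$, $0\le l<n_j$. Their Wronskian with respect to $\vartheta$ is $\tau_n$.

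**Lemma 2.** *The functions $F(\alpha_j+l,\beta_j+n_j-1-l)$, $0\le l<n_j$, form a basis of $\mathcal V_n$, and $\tau_n\ne0$ for $0<c<1$.*

*Proof.* These $N$ functions lie in $\mathcal V_n$ because $(\vartheta+a)F(a,b)=aF(a+1,b)$. It suffices to show that their Wronskian does not vanish.

Each of them has $a+b=\sigma-1$. Hence $(a)_k(b)_k=f_k(ab)$, where $f_k(y)=\prod_{i<k}\big(y+i(i+\sigma-1)\big)$. By (1.4) the products $ab$ are distinct; call them $0<y_1<\dots<y_N$.

The coefficient matrix of the $f_k$ is totally nonnegative by the Lindström–Gessel–Viennot lemma, since its entries are elementary symmetric functions of initial segments of a nonnegative sequence. Generalized Vandermonde determinants in the $y_l$ are positive. So $\det[f_{k_i}(y_l)]\ge0$ for $k_1<\dots<k_N$, with strict inequality for $k_i=i-1$. By the Cauchy–Binet formula, the Wronskian equals

$$
\sum_{k_1<\dots<k_N}\det[f_{k_i}(y_l)]\prod_{i<j}(k_j-k_i)\prod_i\frac{c^{k_i}}{(\gamma)_{k_i}k_i!}>0.\qquad\square
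$$

Every multi-index is dominated by one on the ray, so its moment determinant is the Wronskian of linearly independent functions. Thus all the polynomials and coefficients in (1.2) are defined over $\mathbb F$.

Let $\mathcal P_{\mathbf n}=P_{\mathbf n}(\vartheta)$, with coefficients written on the left. On the ray we write $\mathcal P_n$. Orthogonality says exactly that $\ker\mathcal P_n=\mathcal V_n$. In particular,

$$
\mathcal P_n=\vartheta^N-(\vartheta\log\tau_n)\vartheta^{N-1}+\cdots .
$$

**Lemma 3.** *The operator $\mathcal P_n$ maps solutions of the Gauss equation with parameters $(x-1,\sigma-x;\gamma)$ to solutions of $\mathcal E_n(x)\psi=0$, where*

$$
\begin{gathered}
\mathcal E_n(x)=\vartheta^2-\kappa_n\vartheta-u_n-\omega\lambda,\qquad \lambda=(x-1)(x-\sigma),\\
\kappa_n=1+\frac{c\sigma-\gamma+N}{1-c},\qquad u_n=\frac{N(\gamma-1)-\binom N2+\vartheta\log\tau_n}{1-c}-2\vartheta^2\log\tau_n .
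\end{gathered} \tag{2.1}
$$

*This map is bijective unless $x=\alpha_j+l$ or $x=\beta_j+l$ with $1\le l\le n_j$.*

*Proof.* The Gauss equation reads $\mathcal H\phi=\lambda\phi$, with

$$
\mathcal H=\omega^{-1}\vartheta^2+\big(\sigma-1-(\gamma-1)/c\big)\vartheta .
$$

By Lemma 2, $\mathcal V_n$ is spanned by eigenfunctions of $\mathcal H$. Hence $\mathcal P_n\mathcal H$ annihilates $\mathcal V_n$, and $\mathcal P_n\mathcal H=\tilde{\mathcal H}\mathcal P_n$ for a second-order operator $\tilde{\mathcal H}$. Comparing the coefficients of $\vartheta^{N+2},\vartheta^{N+1},\vartheta^N$ gives $\tilde{\mathcal H}=\mathcal H+(N/c)\vartheta-u_n/\omega$. Thus $\mathcal E_n=\omega(\tilde{\mathcal H}-\lambda)$.

The map has a kernel only if $\lambda$ is an eigenvalue of $\mathcal H$ on $\mathcal V_n$. This happens at the listed values of $x$. $\square$

### 2.2. The Ladder Matrix and the Recurrence

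Since $\ker\mathcal P_{\mathbf n}\subset\ker\mathcal P_{\mathbf n+\mathbf e_j}$, comparison of subleading coefficients gives $\mathcal P_{\mathbf n+\mathbf e_j}=(\vartheta-B_{\mathbf n,j})\mathcal P_{\mathbf n}$. Then (1.2) becomes

$$
\mathcal P_{\mathbf n}\vartheta=\vartheta\mathcal P_{\mathbf n}+\sum_jA_{\mathbf n,j}\mathcal P_{\mathbf n-\mathbf e_j}.
$$

The coefficient of $\vartheta^{N-1}$ gives $A_n=\vartheta^2\log\tau_n$. We also obtain $\mathcal P_{n+1}=\mathcal B_n\mathcal P_n$ and

$$
\mathcal P_{n+1}\,(\vartheta+x-1)=\mathcal T_n(x)\,\mathcal P_n,\qquad \mathcal T_n(x)=\mathcal B_n\,(\vartheta+x-1)+\mathcal A_n. \tag{2.2}
$$

The left side annihilates $\mathcal V_n$, so $\mathcal T_n$ and $\mathcal A_n$ are differential operators.

Put $\Psi[\psi]=(\psi,\Lambda^{-1}\vartheta\psi)^T$. Dividing $\mathcal T_n$ and $\vartheta\mathcal T_n$ on the right by $\mathcal E_n$ defines a matrix $L_n(x)$ over $\mathbb F[x]$ such that

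$$
\omega^{-h_+}\Psi[\mathcal T_n(x)\psi]=L_n(x)\Psi[\psi]\qquad\text{whenever }\mathcal E_n(x)\psi=0 .
$$

Call a polynomial matrix $L=\left(\begin{smallmatrix}Z&X\\ \ast&W\end{smallmatrix}\right)$ *admissible* if $\det L=D/t$ and its entries have the leading terms

$$
\begin{pmatrix}x^{r+1}&x^r\\(1-1/t)\,x^{r+2}&x^{r+1}\end{pmatrix}. \tag{2.3}
$$

The zeros of $D$ are simple, so each $L(z_k)$ then has rank one. To an admissible matrix we attach its entry $X$ and the polynomial $Y$ given by (1.11). Both are unchanged by the *gauge transformations* $L\mapsto G(b_1)LG(b_2)$, where $b_1,b_2$ do not depend on $x$. We define $X_n,Y_n$ as the pair attached to $L_n$.

**Lemma 4.** *The matrix $L_n$ is admissible and satisfies*

$$
\begin{gathered}
\partial L_n=M^+L_n-L_nM^-,\\
M^+=\begin{pmatrix}\ast&t\\(t-1)x(x-\sigma)+\ast&\ast\end{pmatrix},\qquad M^-=\begin{pmatrix}\ast&t\\(t-1)\lambda+\ast&\ast\end{pmatrix},
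\end{gathered} \tag{2.4}
$$

*where each $\ast$ is an element of $\mathbb F$. For $n\ge1$,*

$$
L_n(x')^\vee L_n(x)=L_{n-1}(x)L_{n-1}(x')^\vee. \tag{2.5}
$$

*Proof.* Give $x$ and $\vartheta$ degree one. In top degree, division by $\mathcal E_n$ replaces $\vartheta^2$ by $\omega x^2$. The top part $\vartheta^r(\vartheta+x)$ of $\mathcal T_n$ therefore becomes $\omega^{h_+}x^r(x+\Lambda^{-1}\vartheta)$. Since $\omega/\Lambda^2=1-1/t$, this gives (2.3). In particular, $\det L_n$ has leading term $x^m/t$.

At $x=1,\gamma,\alpha_j,\beta_j$, the Gauss equation of Lemma 3 has the respective solutions

$$
\phi=1,\qquad c^{1-\gamma},\qquad F(\alpha_j-1,\beta_j+n_j),\qquad F(\beta_j-1,\alpha_j+n_j).
$$

In each case $(\vartheta+x-1)\phi\in\mathcal V_{n+1}$, while $\mathcal P_n\phi\ne0$ by Lemma 3 and (1.4). By (2.2), $L_n(x)$ annihilates $\Psi[\mathcal P_n\phi]$. Hence $\det L_n=D/t$.

The operator $\vartheta+x-1$ raises the first Gauss parameter by one. So for generic $x$, $\mathcal T_n(x)$ maps $\ker\mathcal E_n(x)$ into $\ker\mathcal E_{n+1}(x+1)$. Writing both equations as first-order systems gives (2.4).

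Finally, (2.2) implies $\mathcal T_n(x')\mathcal T_{n-1}(x)=\mathcal T_n(x)\mathcal T_{n-1}(x')$. Also $\mathcal E_{n-1}(x)=\mathcal E_{n-1}(x')$ and $\mathcal E_n(x+1)=\mathcal E_n(x')$. Hence $L_n(x')L_{n-1}(x)=L_n(x)L_{n-1}(x')$. This is (2.5), because $\det L_n=\det L_{n-1}$. $\square$

**Lemma 5.** *Equations (1.6)–(1.7) define a birational map $(X_n,Y_n)\mapsto(X_{n+1},Y_{n+1})$. For any admissible matrices, (2.5) at index $n$ implies (1.7), and (2.5) at index $n+1$ implies (1.6).*

*Proof.* For generic data, (1.6) prescribes $r$ values of $Y_{n+1}$. These determine $Y_{n+1}$, since it is monic of degree $r$ in $x(x-\sigma-1)$.

Equation (1.7) consists of $r$ linear conditions $X_n(y_i)=\rho_iX_n(y_i')$, one for each pair $y_i,y_i'$ of zeros of $Y_n$. When $X_{n-1}=\prod(x-y_i')$, all $\rho_i$ vanish and the system is of Vandermonde type. So it is generically nonsingular. Both steps can be reversed in the same way, which proves the first claim.

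Let $\Gamma(x)$ be the matrix (2.5). Its upper right entry gives

$$
-\Gamma_{12}=(-1)^r(x-x')Y_n(x)=Z_{n-1}(x)X_{n-1}(x')-Z_{n-1}(x')X_{n-1}(x).
$$

Use this at index $n+1$, and (1.11) at index $n$. Modulo $X_n(x)$ we get

$$
(x-x')(x-x'')Y_nY_{n+1}\equiv W_n(x)Z_n(x)X_n(x')X_n(x'').
$$

Since $Z_nW_n\equiv D/t$, this is (1.6).

Next, $\Gamma(x')=\Gamma(x)^\vee$, and

$$
tL_n(x')\Gamma(x)=D(x')L_n(x),\qquad t\,\Gamma(x')L_{n-1}(x)=D(x)L_{n-1}(x').
$$

Modulo $Y_n$, the upper right entries of these identities read

$$
t\,\Gamma_{22}(x)X_n(x')\equiv D(x')X_n(x),\qquad t\,\Gamma_{22}(x)X_{n-1}(x)\equiv D(x)X_{n-1}(x').
$$

Eliminating $\Gamma_{22}$ gives (1.7). $\square$

### 2.3. The Factorization

For $S\in\mathcal O$ put

$$
\mathcal L_S=K_-\,\ell_r\cdots\ell_1\,K_+,\qquad K_-=\begin{pmatrix}1&0\\x-z_m&z_m-x\end{pmatrix},\qquad K_+=\begin{pmatrix}x-z_1&1\\(x-z_1)/t&0\end{pmatrix}.
$$

This matrix is admissible, and its second column is $(X,W)^T$ as in (1.10).

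For a matrix $M$ put $\langle M\rangle(y)=(1,-y)\,M\,(y,1)^T$. This quadratic polynomial determines the traceless part of $M$. The line spanned by $(q,1)^T$ is invariant under $\partial-M$ exactly when $\partial q=\langle M\rangle(q)$. Let

$$
J=\begin{pmatrix}t&-t\\1&-t\end{pmatrix},\qquad Q(y)=\langle J\rangle=t(t-1)-(y-t)^2 .
$$

Since $J^2=t(t-1)$, the matrix $J$ has no eigenvector over $\mathbb F$.

**Lemma 6.** *An admissible matrix is gauge equivalent to at most one $\mathcal L_S$. For $L_n$ such a point $S=S^{(n)}$ exists over $\mathbb F$. There are matrices $M_i=xJ+C_i$, $0\le i\le r$, such that*

$$
\partial\ell_i=M_i\ell_i-\ell_iM_{i-1}, \tag{2.6}
$$

$$
\langle M_0\rangle=\xi Q+\varepsilon_1y(y-1)+\ast\,(y-t),\qquad \langle M_r\rangle=\xi Q+\ast\,y(y-1)-\varepsilon_m(y-t). \tag{2.7}
$$

*Proof.* The second row of $\mathcal L_S$ vanishes at $z_m$, and its first column vanishes at $z_1$. These two conditions fix the gauge, and hence fix $\Pi=\ell_r\cdots\ell_1$. The kernels of $\Pi(z_2)$ and $\Pi(z_3)$ are the eigenlines of $S_1$, so they determine $S_1$. Uniqueness follows by induction.

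For existence, suppose that the first row of $L_n(z_m)$ vanished. By (2.4) the second row would vanish too, which is impossible. Similarly, the second column of $L_n(z_1)$ is nonzero. So the two gauge conditions can be imposed, and (2.4) keeps its form.

By (2.3), $\Pi=K_-^{-1}L_nK_+^{-1}$ is now a monic matrix polynomial of degree $r$. It satisfies $\partial\Pi=M_r\Pi-\Pi M_0$, where

$$
M_r=K_-^{-1}M^+K_-,\qquad M_0=(K_+M^-+\partial K_+)K_+^{-1}.
$$

Evaluating (2.4) at $z_1$ and $z_m$ shows that $M^-_{21}(z_1)=M^+_{21}(z_m)=0$. Therefore

$$
M^-_{21}=(t-1)(x-z_1)(x-z_1''),\qquad M^+_{21}=(t-1)(x-z_m)(x-z_m'). \tag{2.8}
$$

It follows that $M_0$ and $M_r$ are linear in $x$ with leading coefficient $J$. With $e=M^-_{22}-M^-_{11}+t-1$, multiplication gives

$$
\begin{aligned}
\langle M_0\rangle&=t(t-1)(x-z_1')+e\,(y-t)-(x-z_1)(y-t)^2,\\
\langle M_r\rangle&=(t-1)(x-z_m')y^2-t(x-z_m)(y-1)^2+\ast\,y(y-1).
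\end{aligned} \tag{2.9}
$$

This is (2.7).

The line $\ker\Pi(z_k)$ is invariant under $\partial-M_0(z_k)$. If the lines for $z_2$ and $z_3$ coincided, they would give an eigenline of $(z_2-z_3)J$ over $\mathbb F$. So they are distinct. Let $S_1$ have them as eigenlines, with eigenvalues $z_2,z_3$. Then $\Pi=\Pi_1\ell_1$ with $\Pi_1$ a monic polynomial, and we put

$$
M_1=(\partial\ell_1+\ell_1M_0)\ell_1^{-1}=\Pi_1^{-1}(M_r\Pi_1-\partial\Pi_1).
$$

The two expressions have no common pole, so $M_1$ is a polynomial. Its leading term is $xJ$. Now repeat the argument with $\Pi_1$. $\square$

### 2.4. The Hamiltonian System

**Lemma 7.** *The Sasano system extends to a regular vector field on $\mathcal O$, and $S^{(n)}$ is a solution. If $a_1,\dots,a_m\neq0$, then no solution over $\mathbb F$ lies identically in any of the divisors $q_1=\infty$, $q_i=q_{i+1}$, $q_r=0$, $q_r=1$.*

*Proof.* Equation (2.6) is equivalent to

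$$
C_i=C_{i-1}+[J,S_i],\qquad \partial S_i=[C_{i-1}+JS_i,\,S_i].
$$

From (1.9) we compute $\langle[J,S_i]\rangle=\mu_i\,y(y-1)-\nu_i(y-t)$, where

$$
\mu_i=2(q_i-t)p_i+a_{2i},\qquad \nu_i=2q_i(q_i-1)p_i+a_{2i}(2q_i-1).
$$

Both are affine functions of the entries of $S_i$. Together with (2.7), this gives

$$
\begin{gathered}
R_i:=\langle M_i\rangle=\xi Q+U_i\,y(y-1)+V_i(y-t),\\
U_i=\varepsilon_1+\sum_{k\le i}\mu_k,\qquad V_i=-\varepsilon_m+\sum_{k>i}\nu_k .
\end{gathered} \tag{2.10}
$$

The common trace of the $M_i$ drops out of (2.6). So (2.6) and (2.10) define a regular vector field on $\mathcal O$, and $S^{(n)}$ is an integral curve. We now compute this field in the chart $(q,p)$.

At $x=z_{2i+1}$ we have $\ell_i=(q_i,1)^T(p_i,\,-q_ip_i-a_{2i})$. The image line and the lower left entry of (2.6) give

$$
\partial q_i=R_i,\qquad \partial p_i=-\tfrac12p_i\,\partial_y(R_i+R_{i-1})-\tfrac12a_{2i}\,\partial_y^2R_{i-1},
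$$

evaluated at $y=q_i$, $x=z_{2i+1}$. Put

$$
\Theta_i(y)=\varepsilon_{2i+1}Q+U_{i-1}y(y-1)+V_i(y-t),
$$

which does not involve $q_i,p_i$. At $x=z_{2i+1}$ we have $R_i=\Theta_i+\mu_iy(y-1)$ and $R_{i-1}=\Theta_i+\nu_i(y-t)$. Substitution gives Hamilton's equations in $(q_i,p_i)$ for the function

$$
q_i(q_i-1)(q_i-t)p_i^2+\big(\Theta_i(q_i)+a_{2i}q_i(q_i-1)\big)p_i+a_{2i}(U_{i-1}-\varepsilon_{2i+1})q_i .
$$

This function is the part of (A.1) that contains $q_i,p_i$. Indeed, the nonconstant parts of $U_{i-1}$ and $V_i$ give the coupling terms. For the constant parts, evaluate the coefficient of $p_i$ at $q_i=0,1,t$ and read off the last term. The result is

$$
\begin{aligned}
\theta_i^0&=\varepsilon_{2i+1}-\varepsilon_m-\sum_{k>i}a_{2k},&\qquad \theta_i^1&=\varepsilon_{2i+1}+\varepsilon_m+\sum_{k>i}a_{2k},\\
\theta_i^t&=1-\varepsilon_1-\varepsilon_{2i}-\sum_{k<i}a_{2k},& \theta_i^\infty&=\varepsilon_1-\varepsilon_{2i}+\sum_{k<i}a_{2k},
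\end{aligned}
$$

which agrees with (A.2).

For the last claim, (2.6) shows that the line $q_i\in\mathbb P^1$ is invariant under both $\partial-M_i(z_{2i+1})$ and $\partial-M_{i-1}(z_{2i})$. Each case now gives a contradiction.

- If $q_i\equiv q_{i+1}$, this line is an eigenline of $a_{2i+1}J$.
- If $q_r\equiv0$ or $q_r\equiv1$, then $\partial q_r=-ta_{m-1}$ or $\partial q_r=(t-1)a_m$, respectively.
- If $q_1\equiv\infty$, the coefficient of $y^2$ in $R_0$ vanishes at $x=z_2$. But this coefficient is $a_1$. $\square$

### 2.5. The Reflections and the Translation

Write $\Gamma_S=\mathcal L_S(x')^\vee\mathcal L_S(x)$, where $x'$ is formed with the value of $\sigma$ that belongs to $S$.

**Lemma 8.** *The reflections $s_2,\dots,s_m$ preserve $\Gamma_S$, and $s_1$ conjugates it by a matrix $G(b)$. Moreover,*

$$
\mathcal L_{\pi S}(x)=(-1)^{r+1}\mathcal L_S(x'')^\vee,\qquad\text{so that}\qquad \Gamma_{\pi S}=\mathcal L_S(x)\mathcal L_S(x'')^\vee .
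$$

*Proof.* By continuity it suffices to work in the chart $(q,p)$. The reflection $s_{2i}$ does not change the matrix $S_i$. For the other reflections, write

$$
\ell_i=\begin{pmatrix}x-z_{2i+1}&q_i\\0&1\end{pmatrix}G(p_i)\begin{pmatrix}1&-q_i\\0&x-z_{2i}\end{pmatrix}
$$

and regroup. This gives $\mathcal L_S=\Omega_rG(p_r)\Omega_{r-1}\cdots\Omega_1G(p_1)\Omega_0$, where

$$
\Omega_0=\begin{pmatrix}(1-q_1/t)(x-z_1)&1\\(x-z_1)(x-z_2)/t&0\end{pmatrix},\qquad
\Omega_i=\begin{pmatrix}x-z_{2i+1}&q_i-q_{i+1}\\0&x-z_{2i+2}\end{pmatrix}\quad(0<i<r),
$$

$$
\Omega_r=\begin{pmatrix}x-z_{m-1}&q_r\\(x-z_{m-1})(x-z_m)&(q_r-1)(x-z_m)\end{pmatrix}.
$$

Let a tilde denote the interchange of the two $z$'s in a factor. Direct multiplication gives

$$
\begin{aligned}
\tilde\Omega_0&=\Omega_0G(b),&\qquad b&=a_1(1-q_1/t),\\
G(b)\tilde\Omega_iG(-b)&=\Omega_i,& b&=a_{2i+1}/(q_i-q_{i+1}),\\
\tilde\Omega_rG(-b)&=G\big((1-q_r)b\big)\Omega_r,& b&=a_{m-1}/q_r .
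\end{aligned}
$$

A gauge factor on the left cancels in $\Gamma_S$. This settles $s_1,s_3,\dots,s_{m-1}$.

For $s_m$, consider $\Omega_r(x')^\vee\Omega_r(x)$. Its first row is

$$
\Big((\xi-\varepsilon_{m-1})\big((1-2q_r)\xi+\varepsilon_m\big),\ \ -2q_r(q_r-1)\xi\Big).
$$

The substitution $(\varepsilon_{m-1},\varepsilon_m)\mapsto(-\varepsilon_m,-\varepsilon_{m-1})$ adds $-2q_ra_m\xi$ to the first entry. Multiplying $\Omega_r$ on the right by $G(-a_m/(q_r-1))$ cancels this change. The determinant is unchanged, and the lower right entry is the upper left entry evaluated at $x'$. So the whole matrix is unchanged.

For $\pi$, let $P=\left(\begin{smallmatrix}0&t\\1&0\end{smallmatrix}\right)$, and let a superscript $\pi$ mark the factors of $\mathcal L_{\pi S}(x)$. Then

$$
K_+(x'')^\vee P^{-1}=-t^{-1}K_-^\pi,\qquad P\,\ell_i(x'')^\vee P^{-1}=-\ell^\pi_{r+1-i},\qquad P\,K_-(x'')^\vee=tK_+^\pi .
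$$

Multiplying these identities gives the claim. $\square$

The next lemma shows that the particular solution coming from the weights avoids the singularities of $\varphi$.

**Lemma 9.** *The map $\varphi$ is regular at the point $S^{(n)}$ over $\mathbb F$, and $\varphi(S^{(n)})=S^{(n+1)}$.*

*Proof.* By (1.3) and (1.4),

$$
z_k\ne z_l\quad\text{and}\quad z_k+z_l\ne\sigma+1\qquad(k\ne l). \tag{2.11}
$$

So at index $n+1$ the variables $a_1,\dots,a_m$ stay nonzero under the group $\langle s_1,\dots,s_m\rangle$. Apply the reflections of the word (A.3) for $w_*$ to $S^{(n+1)}$, one at a time. Each intermediate point solves a Sasano system, so by Lemma 7 each step is regular and has a regular inverse. Let $\tilde S=w_*S^{(n+1)}$.

By (2.5) and Lemma 8, $\Gamma_{\tilde S}$ and $\Gamma_{\pi S^{(n)}}$ are conjugate by a gauge matrix. The matrices $\mathcal L_{\tilde S}$ and $\mathcal L_{\pi S^{(n)}}$ have the same determinant. Hence, for a suitable $b$, the matrix

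$$
E=\mathcal L_{\tilde S}\,G(b)\,\mathcal L_{\pi S^{(n)}}^{-1}
$$

satisfies $E(x'')=E(x)$.

The poles of $E$ are at most simple and lie among the points $z_k''$. A pole at $z_k''$ forces one at $z_k$, and then (2.11) gives $z_k=z_k''$. But a symmetric function cannot have a simple pole at the centre of symmetry. So $E$ is a polynomial.

By (2.3), $\operatorname{diag}(1,x)^{-1}E\operatorname{diag}(1,x)$ tends to the identity as $x\to\infty$. Thus $E$ is a gauge matrix, and Lemma 6 gives $\tilde S=\pi S^{(n)}$. Since $w_*$ is an involution, $S^{(n+1)}=w_*\pi S^{(n)}=\varphi(S^{(n)})$. $\square$

### 2.6. The Tau Function and the Recurrence Coefficients

Put $\chi_i=a_{2i}(q_i-t)-Q(q_i)p_i$, which is again affine in the entries of $S_i$, and

$$
\hat H=\frac12\sum_{i<j}\mu_i\nu_j+\sum_i\Big(\frac{\mu_i\nu_i}4-\frac{\varepsilon_{2i}+\varepsilon_{2i+1}}2\chi_i+\frac{\varepsilon_1\nu_i-\varepsilon_m\mu_i}2\Big).
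$$

The identity $\mu_iq_i(q_i-1)-\nu_i(q_i-t)=a_{2i}Q(q_i)$ shows that $\hat H$ and $H$ have the same derivatives in the $p_i$. Setting $p=0$ then shows that $\hat H-H$ is a polynomial of degree at most one in $t$ alone. We also need the following function, which has degree at most one in $t$:

$$
\begin{aligned}
\rho(t)={}&\tfrac14\big[(1-t)(\varepsilon_1+\varepsilon_m)^2+t(\varepsilon_1-\varepsilon_m)^2\big]-\rho_*,\\
\rho_*={}&(1-c)\Big[\tfrac14(\gamma-1-N)^2+N(\gamma-1)-\tbinom N2\Big]+\tfrac c4(\gamma+1-\sigma-N)^2 .
\end{aligned}
$$

**Lemma 10.** *We have $\partial\log\tau_n=\hat H(S^{(n)})+\rho(1)\,t+\rho(0)(t-1)$.*

*Proof.* Put $\nabla f=(2t-1)f-2\partial f$. After a rescaling of $\psi$, the equation $\mathcal E_n\psi=0$ takes the Liouville form

$$
\partial^2\psi=\big(t(t-1)\xi(\xi-1)+I\big)\psi .
$$

We compute $I$ in two ways.

In terms of the derivation $(c-1)\vartheta$, the first-order coefficient of (2.1) is $e_*=(2-\sigma)c+\gamma-1-N$. The Liouville potential is therefore

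$$
c(c-1)\lambda+(c-1)^2u_n+\tfrac14e_*^2-\tfrac12(2-\sigma)c(c-1).
$$

Inserting $u_n$ gives

$$
I=\nabla(\partial\log\tau_n)+\rho_* . \tag{2.12}
$$

Gauge transformations do not change the first component of $\partial\Psi=M^-\Psi$. The Liouville potential of that component is $tM^-_{21}+\frac14e^2-\frac12\partial e$, with $e$ as in (2.9). In the gauge of Lemma 6, (2.9) and (2.10) give $e=(2t-1)\varepsilon_1+V_0$. With (2.8) we obtain

$$
I=\tfrac14e^2-\tfrac12\{\hat H,V_0\}-t(t-1)\varepsilon_1^2,\qquad \{f,g\}=\sum_i(f_{p_i}g_{q_i}-f_{q_i}g_{p_i}).
$$

For a function of $(q,p,t)$ put $\mathcal Df=(2t-1)f-2t(t-1)f_t+\frac12\{f,V_0\}$. Direct differentiation gives

$$
\mathcal D1=2t-1,\qquad \mathcal D\mu_i=\nu_i,\qquad \mathcal D\chi_i=0,\qquad \mathcal D(f\nu_j)=\nu_j\,\mathcal Df .
$$

Hence $\mathcal D\hat H=\frac14e^2-\frac14\big((2t-1)\varepsilon_1-\varepsilon_m\big)^2$. Along a solution, $\partial\hat H=t(t-1)\hat H_t$. It follows that $I=\nabla\hat H+\rho+\rho_*$.

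Comparing with (2.12), we get $\nabla(\partial\log\tau_n-\hat H)=\rho$. Now $\nabla t=t$ and $\nabla(t-1)=1-t$. Moreover, $\nabla$ is injective on $\mathbb F$, because $\nabla f=0$ makes $f^2$ a constant multiple of $t(t-1)$. The formula follows. $\square$

**Lemma 11.** *The coefficients of $\mathcal A_n$ and $\mathcal B_n$ lie in the ring $\mathcal R$ generated over $\mathbb C(c)$ by the entries of $S^{(n)}$. The coefficient $B_n$ is given by (1.12).*

*Proof.* By Lemma 7, $\mathcal R$ is closed under $\vartheta$. By Lemma 10, it contains $u_n$.

Let $\mathcal L_{S^{(n)}}=G(b_1)L_nG(b_2)$. This gauge transformation changes $e$ by $-2tb_2$. Before it $e\in\mathbb C(c)$, and after it $e=(2t-1)\varepsilon_1+V_0$. Thus $b_2\in\mathcal R$, and the first row of $L_n$ has coefficients in $\mathcal R$. Up to powers of $\omega$, this row is the remainder of $\mathcal T_n$ modulo $\mathcal E_n$.

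The operator $\mathcal T_n$ is a combination of the monomials $\vartheta^k$ and $x\vartheta^k$. Their remainders have coefficients in $\mathcal R$, and their top parts are distinct monomials multiplied by powers of $\omega$. So the coefficients of $\mathcal T_n$ solve a triangular system that is invertible over $\mathcal R$. This proves the first claim.

For the second claim, write the remainder of $\vartheta^k$ as $f_k+g_k\vartheta$. Then

$$
f_{k+1}=\vartheta f_k+(\omega\lambda+u_n)g_k,\qquad g_{k+1}=f_k+\vartheta g_k+\kappa_ng_k .
$$

Since $\vartheta\omega=\omega(1-\omega)$, induction gives the leading terms in $\lambda$:

$$
g_{2j+1}=(\omega\lambda)^j+\cdots,\qquad g_{2j}=j\big(\kappa_n+(j-1)(1-\omega)\big)(\omega\lambda)^{j-1}+\cdots .
$$

Put $v=h_+\big(\kappa_n+(h_+-1)(1-\omega)\big)-B_n$. Up to terms of degree at most $r-2$ in $x$, we find

$$
X_n=\lambda^{h_-}(x-1+v)\quad(r\text{ odd}),\qquad X_n=\lambda^{h_--1}(\lambda+vx/\omega)\quad(r\text{ even}).
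$$

Comparing the coefficients of $x^{r-1}$ gives (1.12). $\square$

### 2.7. The Change of Coordinates

*Proof of Theorem 1.* Part (ii) follows from Lemmas 4–7 and 9. Part (iii) follows from Lemmas 2, 10 and 11, together with the formula for $A_n$ in Section 2.2.

For part (i), we first invert the change of variables. Suppose that $X(z_m)\neq0$ and that $X(x)$, $X(x')$ are coprime. Then (1.11) is a nonsingular linear system for the $r$ coefficients of $\tilde X$. Indeed, the difference of two solutions $W$ is divisible by $X$, has degree at most $r$, and vanishes at $z_m$.

Next put $(f_r,g_r)=(X,\tilde X)$. The images of $\ell_i(z_{2i+1})$ and $\ell_i(z_{2i})$ give, successively for $i=r,\dots,1$,

$$
q_i=\frac{f_i(z_{2i+1})}{g_i(z_{2i+1})},\qquad q_i+\frac{a_{2i}}{p_i}=\frac{f_i(z_{2i})}{g_i(z_{2i})},\qquad \binom{f_{i-1}}{g_{i-1}}=\ell_i^{-1}\binom{f_i}{g_i}. \tag{2.13}
$$

The denominators are not identically zero, because $g_i=p_i\prod_{k<i}(x-z_{2k+1})$ when $p_1=\dots=p_{i-1}=0$. So the maps $(q,p)\mapsto(X,\tilde X)\mapsto(X,Y)$ are generically injective. All three spaces have dimension $2r$, so both maps are birational.

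By Lemma 8, the matrices $\mathcal L_S$ and $\mathcal L_{\varphi S}$ satisfy (2.5) at index $n+1$, after a gauge transformation. By Lemma 5, their pairs $(X,Y)$ are related by the birational map (1.6)–(1.7). This proves (i). $\square$

**Remark 12.** Let $r=1$ and $d_1=0$, and write

$$
X_n=x-x_n,\qquad Y_n=(x-\alpha)(x-\beta)-nx-y_n .
$$

If $D\equiv D_1x+D_0 \pmod{Y_n}$, then (1.6) and (1.7) become

$$
c\,Y_n(x_n)Y_{n+1}(x_n)=D(x_n),\qquad \Big(x_n+\frac{D_0}{D_1}\Big)\Big(x_{n-1}+\frac{D_0}{D_1}\Big)=\frac{1}{D_1^2}\prod_{k=1}^4Y_n(z_k).
$$

This is the system of [FVA18]. For the ordering $(z_1,\dots,z_4)=(\alpha,1,\gamma,\beta)$, formula (2.13) gives

$$
q=\frac{(x_n-\beta)(x_n-\gamma)}{Y_n(x_n)},\qquad qp=\gamma-x_n .
$$

The variables of [DFS20, Theorem 1] are $f=q/c$ and $g=q\big(p-a_0/(q-c)\big)$. They differ from $(q,qp)$ by the reflection $s_0$ and a rescaling.

## 3. Conclusions

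The d-$\mathrm P_{\mathrm V}$ description of the hypergeometric weight is the first member of a series. For $r$ weights, the degree evolves by a translation of type $D^{(1)}_{2r+2}$, and the dependence on $c$ is governed by Sasano's system. Theorem 1 also gives Wronskian tau functions for every Sasano system.

For $r\ge2$, the functions on phase space are the $2r$ coefficients in (1.5). An individual coefficient $B_{\mathbf n,j}$ requires one further linear step: it equals $\vartheta\log h$ for the solution $h=\mathcal P_n\vartheta^{n_j}F(\alpha_j,\beta_j)$ of $\mathcal B_nh=0$. We have not treated multi-indices that violate (1.3), or the resonant parameters excluded by (1.4).

## Appendix A. The Standard System of Type $D^{(1)}_{2r+2}$

### A.1. The Hamiltonian

The variables (1.8) satisfy $a_0+a_1+2(a_2+\dots+a_{m-2})+a_{m-1}+a_m=1$. Sasano's system is $\partial q_i=H_{p_i}$, $\partial p_i=-H_{q_i}$, where $\partial=t(t-1)\,d/dt$ and

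$$
\begin{aligned}
H={}&\sum_{i=1}^r\Big[q_i(q_i-1)(q_i-t)p_i^2+a_{2i}(a_{2i}+\theta_i^\infty)q_i\\
&\qquad-\big((\theta_i^t-1)q_i(q_i-1)+\theta_i^1q_i(q_i-t)+\theta_i^0(q_i-1)(q_i-t)\big)p_i\Big]\\
&+2\sum_{i<j}(q_i-t)p_i\,q_j\big((q_j-1)p_j+a_{2j}\big).
\end{aligned} \tag{A.1}
$$

The parameters are

$$
\begin{aligned}
\theta_i^0&=\sum_{k=i}^ra_{2k+1},&\qquad \theta_i^1&=a_m+\sum_{k=i}^{r-1}(a_{2k+1}+2a_{2k+2}),\\
\theta_i^t&=a_0+\sum_{k=1}^{i-1}a_{2k+1},& \theta_i^\infty&=a_1+\sum_{k=1}^{i-1}(2a_{2k}+a_{2k+1}).
\end{aligned} \tag{A.2}
$$

### A.2. The Extended Affine Weyl Symmetry Group

For $1\le k<m$, the reflection $s_k$ interchanges $z_k$ and $z_{k+1}$. The reflection $s_m$ sends $(z_{m-1},z_m)$ to $(z_m',z_{m-1}')$, and $s_0$ sends $(z_1,z_2)$ to $(z_2'',z_1'')$. On the coordinates, $s_1$ acts trivially, and

$$
\begin{gathered}
s_0:\ p_1\mapsto p_1-\frac{a_0}{q_1-t},\qquad s_{2i}:\ q_i\mapsto q_i+\frac{a_{2i}}{p_i}\quad(1\le i\le r),\\
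s_{2i+1}:\ (p_i,p_{i+1})\mapsto\Big(p_i-\frac{a_{2i+1}}{q_i-q_{i+1}},\ p_{i+1}+\frac{a_{2i+1}}{q_i-q_{i+1}}\Big)\quad(1\le i<r),\\
s_{m-1}:\ p_r\mapsto p_r-\frac{a_{m-1}}{q_r},\qquad s_m:\ p_r\mapsto p_r-\frac{a_m}{q_r-1}.
\end{gathered}
$$

We use the following known result: *these maps satisfy the Coxeter relations of $W(D_m^{(1)})$ and carry the system (A.1) to the same system with the reflected parameters.* See [Sas06] and [FS07, §1], where the end nodes are labelled differently.

On $\mathcal O$, the coordinate $q_i\in\mathbb P^1$ is the $z_{2i}$-eigenline of $S_i$. Near $q_i=\infty$ we use the chart $\big(1/q_i,\,-q_i(q_ip_i+a_{2i})\big)$. Substitution in these charts shows that $s_1$, $s_{2i+1}$, $s_{m-1}$ and $s_m$ are regular off the divisors $q_1=\infty$, $q_i=q_{i+1}$, $q_r=0$ and $q_r=1$, respectively. Each preserves the complement of its divisor. The reflections $s_2,s_4,\dots,s_{2r}$ fix the matrices $S_i$.

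The diagram automorphism $\pi:a_k\mapsto a_{m-k}$ is regular on $\mathcal O$. With $j=r+1-i$, it is given by

$$
\sigma\mapsto\sigma+1,\qquad z_k\mapsto\sigma+1-z_{m+1-k},\qquad q_i\mapsto\frac t{q_j},\qquad p_i\mapsto-\frac{q_j(q_jp_j+a_{2j})}t .
$$

### A.3. The Standard Translation

Put

$$
w_*=(s_1s_2\cdots s_m)^{m-1}\cdot s_1(s_2s_1)\cdots(s_{m-1}\cdots s_1),\qquad \varphi=w_*\circ\pi . \tag{A.3}
$$

Since $m$ is even, the first factor of $w_*$ is the element $-1$ of $W(D_m)$. The second factor reverses the order of the $z_k$. So $w_*$ is the involution $z_k\mapsto\sigma-z_{m+1-k}$, and $\varphi$ fixes every $z_k$ and sends $\sigma$ to $\sigma+1$. Thus $\varphi$ is the translation by a half-spin weight: it sends $a_0$ to $a_0+1$ and $a_m$ to $a_m-1$, and fixes the other root variables.
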